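# Deciding homeomorphism of simply connected 4-manifolds by twisting three strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastl et al. proved that the homeomorphism problem is decidable for closed, oriented, simply connected topological 4-manifolds given by Kirby diagrams. We give a shorter proof. The main task is to compute the Kirby–Siebenmann invariant. We do this by unknotting one knot with full twists on three strands and counting twists. A short calculation in the braid group shows that such an unknotting exists. The proof needs no spin bordism, Rochlin invariants, characteristic surfaces or Arf invariants.

## 1. The theorem

Let $L=L_1\cup\dots\cup L_m\subset S^3$ be an oriented framed link, given by a diagram with integer labels. Call $L$ *unimodular* if its linking matrix $V$ has determinant $\pm1$. Attaching 2-handles to $D^4$ along such a link gives a 4-manifold $W_L$ whose boundary is a homology sphere. By Freedman [F, Theorem 1.4′], this boundary also bounds a compact contractible topological 4-manifold $C$. Put
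$$X_L=W_L\cup C .$$
By van Kampen and Mayer–Vietoris, $X_L$ is simply connected, and its intersection form has matrix $V$ in the basis $[L_1],\dots,[L_m]$ given by the handles. We allow any choice of $C$ and of the gluing. The proof will show that these choices do not matter.

**Theorem** (Bastl et al. [B, Theorem 7.1]). *There is an algorithm that takes two unimodular framed links $L,L'$ and decides whether $X_L$ and $X_{L'}$ are orientation-preserving homeomorphic.*

This is the main theorem of [B]. The separate results on stable classification in [B, §8] are not discussed here.

### Previous work

The only published proof I know is the one in [B]. By Freedman's classification, one must compare intersection forms and compute the Kirby–Siebenmann invariant $\operatorname{ks}(X_L)$. The second task is done in [B, §5] in four steps.

1. A spin null-bordism of $\partial W_L$, together with gluing formulas for $\operatorname{ks}$ and the signature, identifies $\operatorname{ks}(X_L)$ with the Rochlin invariant of $\partial W_L$.
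2. The Freedman–Kirby formula, in a version for manifolds with boundary, expresses this through a quadratic form on a characteristic surface.
3. A result of Matsumoto identifies the Arf invariant of that form with the Arf invariant of a knot.
4. Levine's theorem computes the latter from the Alexander polynomial.

Each step rests on quoted theorems.

### What is new

We replace all four steps by Lemmas 1 and 2 and Proposition 3, which are proved in full. From the proof in [B] we keep Freedman's classification, two basic properties of $\operatorname{ks}$, and the classification of indefinite forms. Beyond these we quote only Reidemeister's theorem and the description of slides and blow-ups. The well-definedness of $X_L$, proved in [B] by a separate $h$-cobordism argument, becomes a corollary. The matrix algorithms of [B, §§5–6] are each replaced by a line or two of standard linear algebra.

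Several ideas are borrowed.

- Blowing up until a characteristic class can be blown down goes back to Kervaire–Milnor [KM] and, for framed links, to Kaplan [Kap]; see also [GS, §5.7].
- The statement of Lemma 2 can be extracted from the classical theory of band passes and $\Gamma$-moves [Kau], which uses a Seifert surface to reduce a knot to a sum of trefoils.
- The presentation of knots by pure braids is a version of the one in Mostovoy–Stanford [MS].

The new ingredient is Lemma 1, which I have not seen in the literature. It replaces the Seifert surface argument by a few lines of algebra. No result from [KM], [Kap], [Kau] or [MS] is assumed.

## 2. Quoted results

Write $\sigma$ for the signature. Closed, oriented, simply connected topological 4-manifolds $X$ have an invariant $\operatorname{ks}(X)\in\mathbb Z/2$ with the following properties ([F], [FQ, §§10.1–10.2]; see also [FNOP]).

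- **(F1)** Two such manifolds are orientation-preserving homeomorphic if and only if they have isometric intersection forms and equal $\operatorname{ks}$.
- **(F2)** If the form of $X$ is even, then $8\mid\sigma(X)$ and $\operatorname{ks}(X)=\sigma(X)/8 \bmod 2$.
- **(F3)** $\operatorname{ks}(X\,\#\pm\mathbb{CP}^2)=\operatorname{ks}(X)$.

We use one theorem on forms [MH, Theorem II.5.3].

- **(I)** Indefinite unimodular symmetric forms over $\mathbb Z$ with the same rank, signature and parity are isometric.

We use three standard operations on framed links [GS, §5.1]. Kirby's theorem on their sufficiency is not needed.

- **Slide.** Replace a component $J$ by an oriented band sum of $J$ with the framed push-off of another component $J'$. With the induced framing, $W_L$ is unchanged, and the new component has class $[J]+[J']$.
- **Blow-up.** Let $\varepsilon=\pm1$, and let $D$ be a disc transverse to $L$ whose boundary misses $L$. Give the strands through $D$ a full twist of sign $\varepsilon$, add $\varepsilon\operatorname{lk}(J,\partial D)^2$ to the framing of each component $J$, and adjoin $\partial D$ with framing $\varepsilon$. Then $W_L$ becomes $W_L\,\#\,\varepsilon\mathbb{CP}^2$. The class $[J]$ becomes $[J]\pm\operatorname{lk}(J,\partial D)\,e$, where $e$ generates $H_2$ of the new summand and $e\cdot e=\varepsilon$.
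- **Blow-down.** If a component is an unknot with framing $1$, then $W_L=W'\#\,\mathbb{CP}^2$, and the class of that component generates $H_2(\mathbb{CP}^2)$.

The connected sums are taken in the interior. We keep the same $C$ throughout, so these statements also hold for $X_L$.

## 3. Unknotting by triple twists

Let $s_1,\dots,s_{n-1}$ be the standard generators of the braid group $B_n$, and put $x_i=s_i^2$. A *triple twist* replaces three parallel arcs in a knot diagram by the full twist $(s_1s_2)^{\pm3}$. It is *coherent* if the three arcs are oriented in the same direction.

**Lemma 1.** *Let $n\ge6$, and let $G$ be the quotient of $B_n$ by the relations $(s_is_{i+1})^3=1$. Every pure braid is equal in $G$ to a product $ab$ with*
$$a\in\langle x_1,x_3,x_5,\dots\rangle,\qquad b\in\langle x_2,x_4,\dots\rangle .$$

*Proof.* We work in $G$. For $|i-j|=1$, the braid relation gives $1=(s_is_j)^3=x_is_jx_is_j$. Hence
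$$s_jx_is_j^{-1}=x_i^{-1}x_j^{-1}\qquad(|i-j|=1).\tag{1}$$
For all other $i$ and $j$, the elements $s_j$ and $x_i$ commute. So conjugation by $s_j$ maps $H=\langle x_1,\dots,x_{n-1}\rangle$ into itself, and therefore so does conjugation by $s_j^{-1}=s_jx_j^{-1}$. Thus $H$ is normal. The pure braid group is the normal closure of the $x_i$, so its image is $H$.

Let $z=x_ix_{i+2}^{-1}$. Conjugation by $s_i$ fixes $z$. By (1), conjugation by $s_{i+1}$ sends $z$ to
$$x_i^{-1}x_{i+1}^{-1}\cdot x_{i+1}x_{i+2}=z^{-1}.$$
So $s_is_{i+1}s_i$ inverts $z$, while $s_{i+1}s_is_{i+1}$ fixes it. These two braids are equal, so $z^2=1$, that is, $x_i^2=x_{i+2}^2$.

Put $u=x_1^2=x_5^2$. This element is central, because $s_2$ commutes with $x_5$ and every other generator commutes with $x_1$. Each $x_i$ is conjugate to $x_1$, and by (1) so is $x_i^{-1}x_{i+1}^{-1}$. All these elements therefore have square $u$.

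Modulo $u$, then, $x_i$ and $x_{i+1}$ and their product all have square $1$, so $x_i$ and $x_{i+1}$ commute. Hence $H/\langle u\rangle$ is abelian, and every element of $H$ has the form $u^rab$ with $a,b$ as in the statement. Absorb $u^r=x_1^{2r}$ into $a$. ∎

**Lemma 2.** *Every knot can be turned into the unknot by isotopies and triple twists.*

*Proof.* Add zigzags until the knot has at least three local maxima. Pull the maxima up and the minima down. The knot now consists of a braid on $n\ge6$ strands, with caps above it and cups below it.

Number the strands in the order in which the knot runs through them, starting with an ascending one. The caps then join the pairs $(1,2),(3,4),\dots,(n-1,n)$, and the cups join $(2,3),(4,5),\dots,(n,1)$. An isotopy can permute the caps and turn them round, at the cost of changing the braid, and likewise the cups. So we can put the strand ends in the order $1,\dots,n$ at both top and bottom, with the cup $(n,1)$ passing beneath the others. The braid $\beta$ is then pure. For $n=6$ the picture is:

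```
    ┌───┐   ┌───┐   ┌───┐
    1   2   3   4   5   6
  ┌─┴───┴───┴───┴───┴───┴─┐
  │           β           │
  └─┬───┬───┬───┬───┬───┬─┘
    1   2   3   4   5   6
    │   └───┘   └───┘   │
    └───────────────────┘
```

Braids that are equal in $G$ differ by isotopies and insertions of $(s_is_{i+1})^{\pm3}$. By Lemma 1, triple twists therefore change $\beta$ into $ab$, with $a$ above $b$. Each factor of $a$ merely twists a cap, and each factor of $b$ merely twists a cup. Untwisting them leaves a diagram with no crossings. ∎

## 4. The Kirby–Siebenmann invariant

A class $k$ is *characteristic* if $k\cdot y\equiv y\cdot y\pmod2$ for all classes $y$. Both sides are additive in $y$ modulo 2, so it suffices to check this on a basis. Since $\det V$ is odd, there is a unique $c\in\{0,1\}^m$ with
$$Vc\equiv(V_{11},\dots,V_{mm})^T\pmod 2,\tag{2}$$
and the class $\sum c_i[L_i]$ is characteristic.

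If $c\neq0$, join the components $L_i$ with $c_i=1$ into one knot $K$ by oriented band sums, each of which merges two components. Choose any unknotting of $K$ as in Lemma 2, and let $t$ be the number of coherent twists in it. If $c=0$, put $t=0$.

**Proposition 3.** *For all such choices,*
$$\operatorname{ks}(X_L)=\frac{\sigma(V)-c^TVc}{8}+t \pmod 2 .$$

*Proof.* If $c=0$, then $V$ is even and this is (F2). Assume $c\ne0$.

By general position, the bands can be taken to miss the other components. Perform each band sum of components $J,J'$ as a slide of $J$ over $J'$, and from then on count $J'$ among the other components. This leaves $X_L$ unchanged and makes $K$ a component of the link. Its class $k=\sum c_i[L_i]$ is characteristic.

We now blow up repeatedly, which preserves $\operatorname{ks}$ by (F3). At each stage let $X$ be the current closed manifold and $k$ the current class of $K$, and put
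$$d=\sigma(X)-k\cdot k .$$
Initially $d=\sigma(V)-c^TVc$.

Suppose we blow up along a disc $D$ for which $\ell=\operatorname{lk}(K,\partial D)$ is odd. The new class $k\pm\ell e$ is again characteristic, because $\ell$ is odd. The signature changes by $\varepsilon$ and $k\cdot k$ changes by $\varepsilon\ell^2$, so $d$ changes by $\varepsilon(1-\ell^2)$. We use three cases.

| Effect on $K$ | $\ell$ | Change in $d$ |
|---|---|---|
| coherent triple twist | $\pm3$ | $\pm8$ |
| non-coherent triple twist | $\pm1$ | $0$ |
| twist on one strand: same knot type, framing changed by $\varepsilon$ | $\pm1$ | $0$ |

Carry out the chosen unknotting of $K$ by blow-ups of the first two kinds, dragging the rest of the link along during isotopies. Then use the third kind to make the framing of $K$ equal to $1$. At this point
$$d\equiv\sigma(V)-c^TVc+8t\pmod{16}.$$

Blow down $K$ to write $X=X'\#\,\mathbb{CP}^2$. The manifold $X'$ is closed and simply connected, and its form is the orthogonal complement of $k$. This form is even because $k$ is characteristic, and its signature is $\sigma(X)-1=d$. By (F3) and (F2), $d$ is divisible by 8 and
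$$\operatorname{ks}(X_L)=\operatorname{ks}(X')=d/8 \bmod 2. \qquad ∎$$

## 5. Proof of the theorem

By (F1), it suffices to compute $\operatorname{ks}$ for each input and to decide whether the linking matrices $V,V'$ are congruent over $\mathbb Z$.

**Signatures.** Read $V$ off the diagram by counting crossings with signs. The roots of its characteristic polynomial are real and nonzero. By Descartes' rule, the number $p$ of positive roots is the number of sign changes in its coefficients. Then $\sigma(V)=2p-m$.

**Kirby–Siebenmann invariants.** Solve (2). If $c=0$, put $t=0$. Otherwise erase the components with $c_i=0$. While more than one component remains, take the oriented smoothing of a crossing between two different components, first creating such a crossing by a Reidemeister II move if necessary. Each smoothing is an oriented band sum, so we obtain a diagram of a knot $K$ as in §4.

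Try all finite sequences of Reidemeister moves and triple twists on this diagram, in order of length, until one ends in a diagram without crossings. Up to planar isotopy, only finitely many moves are available at each step. The search halts by Lemma 2 and Reidemeister's theorem. Count the coherent twists and apply Proposition 3.

**Forms.** If $V$ and $V'$ differ in rank, signature or parity, they are not congruent. (A form is even exactly when its diagonal entries are even.) If these data agree and the forms are indefinite, they are congruent by (I).

In the remaining case we may assume that both are positive definite, after changing both signs if necessary. Suppose $P^TVP=V'$. Let $v$ be the $i$-th column of $V^{-1}$ and $w$ the $j$-th column of $P$. Then $P_{ij}=v^TVw$, so Cauchy–Schwarz gives
$$P_{ij}^2\le(v^TVv)(w^TVw)=(V^{-1})_{ii}\,V'_{jj}.$$
Test the equation $P^TVP=V'$ on the finitely many integer matrices within these bounds. Any solution has determinant $\pm1$, since $V$ and $V'$ do. This decides congruence and proves the theorem. ∎

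## 6. Complements

The facts that justify using Kirby diagrams as input [B, Theorem 3.6] were not assumed above. They now follow at once.

**Corollary 4.** *The oriented homeomorphism type of $X_L$ depends only on the framed link $L$. Every closed, oriented, simply connected topological 4-manifold is orientation-preserving homeomorphic to some $X_L$.*

*Proof.* Neither $V$ nor the right-hand side of Proposition 3 involves $C$ or the gluing. So the first statement follows from (F1).

Given $X$, choose a framed link $L$ whose linking matrix $V$ represents the form of $X$. If $V$ is even, then $X_L\cong X$ by (F2) and (F1).

If $V$ is odd, then $c\neq0$. Following Freedman, tie a trefoil into a component with $c_i=1$, keeping its framing. This preserves $V$ and adds a trefoil summand to $K$. The trefoil is the closure of the 3-braid $(s_1s_2)^2$. One coherent twist changes it into the closure of $(s_1s_2)^{-1}$, which is the unknot. So we may take $t+1$ in place of $t$, and $\operatorname{ks}$ changes. By (F1), one of the two links represents $X$. ∎

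**Remark.** The exhaustive search in §5 keeps the proof short, and no gain in running time is claimed. Comparing Proposition 3 with the formula in the proof of [B, Proposition 5.6] shows that $t\equiv\operatorname{Arf}(K)\pmod2$. An implementation may therefore use any fast method for the Arf invariant. The proof above does not use this identification.
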